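\documentclass[10pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathpazo}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{model}[theorem]{Model}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\spann}{span}
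\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\argmin}{argmin}

\title{Sharp Sampling Rates for $\ell^1$-Synthesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The number of Gaussian measurements that $\ell^1$-synthesis needs to recover a signal is the statistical dimension of a polyhedral descent cone. M\"arz, Boyer, Kahn and Weiss bounded it in terms of the sparsity, the number of atoms and a circumangle. We determine the best possible bound in these three parameters, up to an additive error of two. No dictionary, however coherent or redundant, is worse by more than this amount than a diagonal one, whose rate is given by the Donoho--Tanner formula. The comparison extends to all exponential moments of the conic intrinsic volumes, and so to failure probabilities. The proof rests on a subadditivity principle for Gaussian distances to convex sets. This principle also shows that the usual subdifferential estimate of the statistical dimension is accurate to within one for every seminorm. Finally, regular simplicial cones are shown to be extremal, again to within one, among cones with a given circumangle and number of generators.
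\end{abstract}

\section{Introduction}

Signals of practical interest are often sparse only after expansion in a redundant system. Compressed sensing treats them within the following model.

\begin{model}[Synthesis model]\label{mod}
Let $D=[d_1,\dots,d_d]\in\R^{n\times d}$ be a dictionary and let $x_0\neq0$ lie in its range. We observe $b=Ax_0+e$, where $A\in\R^{m\times n}$ and $\norm{e}\le\eta$. Unless stated otherwise, $A$ has independent standard Gaussian entries.
\end{model}

The signal is estimated by the synthesis basis pursuit
\begin{equation}\label{eq:bp}
\hat X=D\cdot\Big(\argmin_{z\in\R^d}\norm{z}_1\quad\text{s.t.}\quad\norm{b-ADz}\le\eta\Big).
\end{equation}
M\"arz, Boyer, Kahn and Weiss \cite{MBKW} showed that its sampling rate is the squared conic mean width $w_\wedge^2(C)$, where $C$ is the image under $D$ of an $\ell^1$-descent cone. Their central explicit estimate \cite[Theorem 4.17]{MBKW} involves the maximal support size $\bar s$ of a minimal $\ell^1$-representation of $x_0$ and the circumangle $\alpha$ of the pointed part of $C$ (see Section~\ref{sec:cone}). With $t=\tan\alpha$ and $k=d-\bar s\ge3$, it reads
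\begin{equation}\label{eq:old}
w_\wedge^2(C)\le\bar s+\Big(t\Big(\sqrt{2\log(2k/\sqrt{2\pi})}+1\Big)+\tfrac1{\sqrt{2\pi}}\Big)^2 .
\end{equation}
This bound needs no incoherence assumption, but it does not locate the phase transition even for $D=\Id$, where $t^2=\bar s$. For $\bar s=d^{\beta}$ with $0<\beta<1$ it is asymptotically too large by the factor $1/(1-\beta)$. For $\bar s$ proportional to $d$ it exceeds the trivial bound $d$ by a logarithmic factor.

\subsection{What This Paper Shows}

We address three questions.
\begin{enumerate}[(Q1)]
\item What is the best bound on the sampling rate in terms of $\bar s$, $d$ and $\alpha$?
\item Can the polarity method, which gives the exact rate for an orthonormal basis, be carried out for a redundant dictionary? How much does it lose?
\item Which dictionaries make recovery most likely to fail?
\end{enumerate}
Our answers are stated for the statistical dimension $\delta(C)$, which lies between $w_\wedge^2(C)$ and $w_\wedge^2(C)+1$.
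\begin{itemize}
\item[(C1)] Our main result, Theorem~\ref{thm:main}, replaces \eqref{eq:old} by
\begin{equation}\label{eq:new}
\delta(C)\le\bar s+1+\Psi(t,k),\qquad
\Psi(t,k):=\inf_{\tau\ge0}\big\{t^2\tau^2+k\,\E(|g|-\tau)_+^2\big\},
\end{equation}
where $g\sim\mathcal N(0,1)$. For every $\bar s\ge1$, $k\ge1$ and $t>0$, a diagonal dictionary with these parameters has $\delta(C)\ge\bar s-1+\Psi(t,k)$. Thus \eqref{eq:new} is optimal up to an additive $2$.
\item[(C2)] For every seminorm, the polarity method overestimates the statistical dimension by at most $1$, and this constant is optimal (Theorem~\ref{thm:recipe}). For $\ell^1$-synthesis, each dual certificate yields an explicit version of the method (Theorem~\ref{thm:cert}).
\item[(C3)] These statements hold for all exponential moments of the conic intrinsic volumes. Consequently, the failure probability with $m$ measurements is at most $d+1$ times that of the diagonal dictionary with $m-3$ measurements (Corollary~\ref{cor:prob}).
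\item[(C4)] Among cones with $k$ generators and circumangle at most $\alpha$, the regular simplicial cone maximizes $\delta$ up to an additive $1$ (Theorem~\ref{thm:simplex}).
\end{itemize}
All of these follow from one inequality, Theorem~\ref{thm:sub}. Remark~\ref{rem:open} records what remains open.

\subsection{Related Literature}

\subsubsection{Phase Transitions and the Polarity Method}

The $\ell^1$ phase transition for an orthonormal basis is due to Donoho and Tanner \cite{DT}. Stojnic \cite{Sto} derived it from a Gaussian distance computation, which gives the expression $s+\Psi(\sqrt s,d-s)$ for $s$-sparse vectors. His method was extended to general regularizers $f$ in \cite{CRPW,ALMT}. For norms, \cite[Theorem 4.3]{ALMT} bounds its error by
\[
2\sup_{v\in\partial f(x_0)}\norm{v}\,\big/\,f(x_0/\norm{x_0}),
\]
which gives $2\sqrt{d/s}$ for the $\ell^1$-norm. Foygel and Mackey \cite{FM} bound the error on the square-root scale, under a weak decomposability assumption. Daei, Haddadi, Amini and Lotz \cite{DHAL} show that the first estimate can be arbitrarily poor for total variation and $\ell^1$-analysis. They obtain another one that depends on $\partial f(x_0)$ and on the width.

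\subsubsection{Dictionaries and Polyhedral Cones}

Uniform guarantees for $\ell^1$-synthesis assume a restricted isometry or null space property of $D$ \cite{RSV,CCL}. Without such assumptions, \eqref{eq:old} is the best explicit bound that we know of. The \emph{order} $t^2\log(1+k/t^2)$ of $\Psi$ can be extracted, for $t\ge1$ and with a loss in the constant, from the localized width estimates of \cite{GLMP,Bel}. The point of \eqref{eq:new} is the exact function.

Mulgund \cite{Mul1,Mul2} and Jin, Li, Tan and Wang \cite{JLTW} recently proved exact extremal properties of the regular simplex. For cones, these concern the Gaussian measure of the polar cone, and not the statistical dimension.

\subsubsection{Correlation Inequalities}

Theorem~\ref{thm:sub} is a relative of \v{S}id\'ak's inequality \cite{Sid} and of Royen's Gaussian correlation inequality \cite{Roy}. The latter was reproved by Milman \cite{Mil} and extended to centered convex sets by Nakamura and Tsuji \cite{NT}. Those results bound the measure of an intersection, whereas we need the distance to it. Our proof follows a Legendre-type transform along the heat flow, a device that we take from Cordero-Erausquin, Gozlan, Nakamura and Tsuji \cite{CGNT}. We combine it with a case of Rotfel'd's trace inequality \cite{Rot}.

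\subsection{Notation}

We write $\norm{\cdot}$ for the Euclidean norm and $g$ for a standard Gaussian vector of the appropriate dimension. The metric projection onto a convex set $K$ is $\Pi_K$, the orthogonal projection onto a subspace $E$ is $P_E$, and the polar of a cone $C$ is $C^\circ$. Convex sets are nonempty and closed. Statement numbers in \cite{MBKW} refer to the version of April 2020.

\section{A Primer on Conic Geometry}

\subsection{Intrinsic Volumes}

We recall some facts from \cite{ALMT,MT}. The intrinsic volumes $v_0(C),\dots,v_n(C)$ of a convex cone $C\subseteq\R^n$ form the law of a random variable $V_C\le\dim C$. The variable $\norm{\Pi_Cg}^2=\dist^2(g,C^\circ)$ has the law of a $\chi^2$ variable with $V_C$ degrees of freedom. The statistical dimension is $\delta(C)=\E V_C$. The conic mean width $w_\wedge(C)=\E\sup_{x\in C,\norm{x}=1}\ip gx$ satisfies
\[
w_\wedge^2(C)\le\delta(C)\le w_\wedge^2(C)+1 .
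\]
Let $p_m(C)=\Prob(C\cap\ker A\ne\{0\})$ for a Gaussian matrix $A$ with $m$ rows. If $C$ is not a subspace, the Crofton formula and the interlacing inequalities \cite[Section 5]{ALMT} give
\begin{equation}\label{eq:crofton}
\Prob(V_C\ge m+1)\le p_m(C)\le\Prob(V_C\ge m).
\end{equation}

To treat means and tails together, we fix $\lambda\in\R$ and put
\[
\kappa=1-e^{-2\lambda}<1,\qquad c_\lambda=\frac{e^{2\lambda}-1}{2\lambda}>0,\qquad c_0=1 .
\]

\begin{definition}[Tilted dimension]
For a convex cone $C$ and a convex set $K$, let
\[
\delta_\lambda(C)=\frac1\lambda\log\E e^{\lambda V_C},\qquad
J_\lambda(K)=\frac1\lambda\log\E\exp\Big(\frac\kappa2\dist^2(g,K)\Big),
\]
with $\delta_0(C)=\delta(C)$ and $J_0(K)=\E\dist^2(g,K)$. Furthermore, let
\[
\psi_\lambda(\tau)=J_\lambda([-\tau,\tau]),\qquad
\Psi_\lambda(t,k)=\inf_{\tau\ge0}\{c_\lambda t^2\tau^2+k\,\psi_\lambda(\tau)\}.
\]
\end{definition}

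The moment generating function of the $\chi^2$ law shows that
\begin{equation}\label{eq:polar}
\delta_\lambda(C)=J_\lambda(C^\circ).
\end{equation}
The functional $J_\lambda$ is nonnegative, decreases as $K$ grows, and is additive over Cartesian products. A point $x\in\R$ has $J_\lambda(\{x\})=1+c_\lambda x^2$. Note that $\Psi_0=\Psi$. A reader interested only in the location of the phase transition may take $\lambda=0$ throughout.

\subsection{The Descent Cone of $\ell^1$-Synthesis}\label{sec:cone}

Let $Z$ be the set of minimizers of $\norm{z}_1$ subject to $Dz=x_0$. The union $\bar S$ of their supports is itself the support of some $\bar z\in Z$, and we set $\bar s=\#\bar S$. Let $C$ be the image under $D$ of the descent cone of $\norm\cdot_1$ at $\bar z$. We use the following results.

\begin{proposition}[{\cite[Proposition 2.3, Lemmas 3.4, 3.5, 4.11, Proposition 4.16]{MBKW}}]\label{prop:known}\leavevmode
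\begin{enumerate}[(a)]
\item For $\eta=0$, we have $\hat X=\{x_0\}$ if and only if $C\cap\ker A=\{0\}$.
\item $C=\cone\{\pm d_j-x_0/\norm{\bar z}_1:1\le j\le d\}$.
\item Let $\bar s<d$. The largest subspace $C_L$ contained in $C$ has dimension at most $\bar s-1$. Moreover, $C=C_L\oplus C_R$, where $C_R$ is the pointed cone generated by
\[
r_j^\pm=P_{C_L^\perp}\big(\pm\bar s\,d_j-D\sign(\bar z)\big),\qquad j\notin\bar S .
\]
\end{enumerate}
\end{proposition}

The \emph{circumangle} of a pointed cone is the least $\alpha\in[0,\pi/2)$ for which some unit vector $\theta$ satisfies $\ip x\theta\ge\norm x\cos\alpha$ on the cone. The axis $\theta$ can be taken in the span of the cone. The circumangle associated with $(D,x_0)$ is that of $C_R$.

\section{A Subadditivity Principle}\label{sec:sub}

By \eqref{eq:polar}, we have to bound the distance from $g$ to an intersection of many half-spaces. Pointwise, this distance can be far larger than the distances to the individual half-spaces. We show that on average the constraints nevertheless contribute additively, once they are measured from a common base point.

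\subsection{The Potential of a Convex Set}

\begin{definition}[Potential]
For a convex set $K\subseteq\R^n$ and $y\in\R^n$, let
\[
U_K(y)=\sup_{x\in\R^n}\big\{J_\lambda(K-x)-c_\lambda\norm{x-y}^2\big\}\in[0,\infty].
\]
\end{definition}

\begin{lemma}\label{lem:pot}\leavevmode
\begin{enumerate}[(a)]
\item The potential is unchanged if one rigid motion is applied to both $K$ and $y$. It decreases as $K$ grows, and $U_{K\times K'}(y,y')=U_K(y)+U_{K'}(y')$.
\item $J_\lambda(K)=\min_{y}\{c_\lambda\norm y^2+U_K(y)\}$. The minimum is attained at a point of $K$ that is fixed by every orthogonal map preserving $K$.
\item If $K=-K$, then $U_K(0)=J_\lambda(K)$. In particular, an affine subspace of codimension $q$ has potential $q$ at each of its points, and a slab of half-width $\tau$ has potential $\psi_\lambda(\tau)$ on its central hyperplane.
\end{enumerate}
\end{lemma}

\begin{theorem}[Subadditivity]\label{thm:sub}
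For all $\lambda\in\R$ and all convex sets $K_1,K_2\subseteq\R^n$ with $K_1\cap K_2\neq\emptyset$,
\[
U_{K_1\cap K_2}\le U_{K_1}+U_{K_2}.
\]
\end{theorem}

Both statements are proved in Appendix~\ref{app:sub}. The potential solves an evolution equation whose right-hand side is a subadditive function of the Hessian. A sum of two solutions is therefore a supersolution.

\begin{remark}
For origin-symmetric sets and $\lambda=0$, the theorem says that
\[
\E\dist^2(g,K_1\cap K_2)\le\E\dist^2(g,K_1)+\E\dist^2(g,K_2).
\]
As $\lambda\to-\infty$ we have $\lambda J_\lambda(K)\to\log\Prob(g\in K)$, so Royen's inequality is a limiting case. It is not used in the proof.
\end{remark}

Lemma~\ref{lem:pot} and repeated use of Theorem~\ref{thm:sub} immediately give the following.

\begin{corollary}\label{cor:slab}
Let $E\subseteq\R^n$ be a subspace of codimension $q$, let $b_1,\dots,b_k\in E$ and let $\tau_1,\dots,\tau_k\ge0$. If a convex set $K$ contains
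\[
y+\{h\in E:|\ip{b_j}h|\le\tau_j\norm{b_j}\text{ for all }j\},
\]
then $J_\lambda(K)\le c_\lambda\norm y^2+q+\sum_{j:\,b_j\neq0}\psi_\lambda(\tau_j)$.
\end{corollary}

\subsection{Accuracy of the Polarity Method}

\begin{theorem}\label{thm:recipe}
Let $f$ be a seminorm on $\R^n$ with $f(x_0)>0$, and let $C_f$ be the closure of its descent cone at $x_0$. For every $\lambda\in\R$,
\[
\delta_\lambda(C_f)\le\inf_{\tau\ge0}J_\lambda\big(\tau\,\partial f(x_0)\big)\le\delta_\lambda(C_f)+1 .
\]
\end{theorem}

\begin{proof}
The subdifferential is compact and lies in the hyperplane $\{v:\ip v{x_0}=f(x_0)\}$. The polar of $C_f$ is $K=\bigcup_{\tau\ge0}\tau\,\partial f(x_0)$, which gives the first inequality.

Let $y\in K$ be the minimizer from Lemma~\ref{lem:pot}(b), and let $H=y+x_0^\perp$. Then $K\cap H=\tau\,\partial f(x_0)$ for some $\tau\ge0$. By Theorem~\ref{thm:sub} and Lemma~\ref{lem:pot}(c),
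\[
J_\lambda(K\cap H)\le c_\lambda\norm y^2+U_{K\cap H}(y)\le c_\lambda\norm y^2+U_K(y)+1=J_\lambda(K)+1.\qedhere
\]
\end{proof}

\begin{remark}
\begin{enumerate}[(a)]
\item The theorem covers total variation in any dimension, $\ell^1$-analysis and the nuclear norm. By \cite{OH}, the middle term for $\lambda=0$ is the worst-case normalized risk of optimally tuned proximal denoising. That risk therefore equals the statistical dimension to within $1$.
\item The constant $1$ cannot be lowered. Take $f(x_1,x')=|x_1|+\eps\norm{x'}$ on $\R\times\R^N$ at $x_0=(1,0)$, and put $R=\norm{g'}$. Then $\dist^2(g,\tau\partial f(x_0))=(g_1-\tau)^2+(R-\eps\tau)_+^2$. As $N\to\infty$, the positive part and the constraint $\tau\ge0$ change the optimal values only by $o(1)$. For $\lambda=0$, the first two terms in the theorem are thus, up to $o(1)$,
\[
\frac{N+\eps^2}{1+\eps^2}\qquad\text{and}\qquad 1+N-\frac{\eps^2(\E R)^2}{1+\eps^2}.
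\]
Since $(\E R)^2\le N$, their difference is at least $1-\eps^2$.
\end{enumerate}
\end{remark}

\section{Sharp Bounds on the Conic Gaussian Width}\label{sec:bounds}

Throughout Sections~\ref{sec:cert}--\ref{sec:rates}, $C$ is the cone of Section~\ref{sec:cone}. The proofs are collected in Appendix~\ref{app:bounds}.

\subsection{A Certificate Bound}\label{sec:cert}

A \emph{dual certificate} is a vector $v$ with $\norm{D^Tv}_\infty\le1$ and $\ip v{x_0}=\norm{\bar z}_1$. One always exists, by linear programming duality.

\begin{theorem}\label{thm:cert}
Let $z\in Z$ have support $S$, let $T=\spann\{d_i:i\in S\}$, and let $v$ be a dual certificate. For all $\lambda\in\R$ and $\tau\ge0$,
\[
\delta_\lambda(C)\le\dim T+c_\lambda\tau^2\norm v^2+\sum_{j:\,d_j\notin T}\psi_\lambda\Big(\tau\,\frac{1-|\ip{d_j}v|}{\norm{P_{T^\perp}d_j}}\Big).
\]
\end{theorem}

Inner products between off-support atoms do not appear in this bound. For an orthonormal basis and $\lambda=0$, it is Stojnic's formula.

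\subsection{The Sharp Geometric Bound}

For $1\le s<d$ and $t>0$, consider the diagonal dictionary and the signal
\begin{equation}\label{eq:diag}
D^*=\diag\big(\underbrace{1,\dots,1}_{s},\,t/\sqrt s,\dots,t/\sqrt s\big)\in\R^{d\times d},\qquad x_0^*=e_1+\dots+e_s .
\end{equation}
We denote the associated cone by $C^*(s,d,t)$. For $t=\sqrt s$ it is the ordinary $\ell^1$-descent cone.

\begin{theorem}[Main result]\label{thm:main}
Let $D$ and $x_0$ be as in Model~\ref{mod}, with $k=d-\bar s\ge1$, circumangle $\alpha$ and $t=\tan\alpha$. Let $\lambda\in\R$.
\begin{enumerate}[(a)]
\item We have
\[
\delta_\lambda(C)\le\dim C_L+2+\Psi_\lambda(t,k)\le\bar s+1+\Psi_\lambda(t,k).
\]
\item If $t>0$, the pair \eqref{eq:diag} with $s=\bar s$ has the same parameters $\bar s$, $d$ and $\alpha$. Its cone $C^*=C^*(\bar s,d,t)$ satisfies
\[
\bar s-1+\Psi_\lambda(t,k)\le\delta_\lambda(C^*)\le\bar s+\Psi_\lambda(t,k).
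\]
In particular, $\delta_\lambda(C)\le\delta_\lambda(C^*)+2$.
\end{enumerate}
\end{theorem}

To make the bound concrete, note that $\psi_0(\tau)\le e^{-\tau^2/2}$. The choices $\tau=0$ and $\tau^2=2\log(1+k/t^2)$ give
\begin{equation}\label{eq:explicit}
\Psi(t,k)\le\min\big\{k,\;2t^2\log(1+k/t^2)+t^2\big\}.
\end{equation}
The quotient $\Psi(t,k)/t^2$ is a positive continuous function of $x=k/t^2$. It is asymptotic to $x$ as $x\to0$, and to $2\log x$ as $x\to\infty$, because $\log\psi_0(\tau)\sim-\tau^2/2$. Hence $\Psi(t,k)$ is always of order $t^2\log(1+k/t^2)$.

The extremal dictionary \eqref{eq:diag} is square. The next result shows that prescribing a smaller ambient dimension changes little, apart from the trivial bound $\delta(C)\le n$.

\begin{proposition}[Redundant dictionaries]\label{prop:red}
Let $s,k,N\ge1$ be integers, let $t>0$, and write $\Psi=\Psi(t,k)$. There are a dictionary $D\in\R^{(s+N)\times(s+k)}$ and a signal with $\bar s=s$ and $\tan\alpha=t$ such that
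\[
\delta(C)\ge s-1+\frac{1}{(1+3/N)^2(1+t^{-2})^2}\cdot\frac{N\Psi}{N+\Psi}.
\]
\end{proposition}

For $t\ge1$ and $\bar s<\min\{n,d\}$, the largest possible statistical dimension is therefore of order
\[
\min\{n,\;\bar s+t^2\log(1+k/t^2)\}.
\]
If $t\to\infty$ and $\Psi=o(n-\bar s)$, the term $\Psi$ in \eqref{eq:new} is attained up to a factor $1-o(1)$, whatever the redundancy.

\subsection{Consequences for Recovery}\label{sec:rates}

The bound $w_\wedge^2(C)\le\bar s+1+\Psi(t,k)$ can be inserted directly into the robust recovery results \cite[Theorems 3.6 and 3.8]{MBKW} for sub-Gaussian measurements. For Gaussian measurements, the range $\lambda>0$ gives more.

\begin{corollary}[Failure probability]\label{cor:prob}
Let $\eta=0$ and $t>0$. The probability $p_m(C)$ that \eqref{eq:bp} fails to recover $x_0$ satisfies
\[
p_m(C)\le\inf_{\lambda>0}\exp\big(-\lambda\,[\,m-\bar s-1-\Psi_\lambda(t,k)\,]\big).
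\]
Moreover, for every $m\ge3$,
\[
p_m(C)\le(d+1)\,p_{m-3}\big(C^*(\bar s,d,t)\big).
\]
\end{corollary}

The second assertion uses the recent theorem of Fu and Wang \cite[Theorem 1.1]{FW}: the intrinsic volumes of every convex cone satisfy $v_j^2\ge v_{j-1}v_{j+1}$. No other result in this paper depends on it.

\subsection{General Polyhedral Cones}

The estimate \eqref{eq:old} was derived from a bound on $W(\alpha,k,n)$, the largest conic mean width of a cone in $\R^n$ with $k$ generators and circumangle at most $\alpha$ \cite[Proposition 4.9]{MBKW}. Here the generators need not come in pairs, and the extremal configuration is different.

Let $C^\triangle\subset\R^k$ be generated by the vectors $\theta+tu_j$, where $t=\tan\alpha$, $\norm\theta=1$, and $u_1,\dots,u_k$ are the vertices of a regular simplex inscribed in the unit sphere of $\theta^\perp$. Define
\[
\phi_\lambda(\tau)=U_{(-\infty,\tau]}(0),\qquad
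\Lambda_\lambda(t,k)=\inf_{\tau\ge0}\Big\{c_\lambda\frac{k}{k-1}t^2\tau^2+k\,\phi_\lambda(\tau)\Big\}.
\]
Explicitly, $\phi_0(\tau)=\sup_{x\in\R}\{\E(g+x-\tau)_+^2-x^2\}$.

\begin{theorem}\label{thm:simplex}
Let $k\ge2$, $0<\alpha<\pi/2$ and $\lambda\in\R$. Let $C$ be a pointed cone with $k$ generators and circumangle at most $\alpha$, and write $\Lambda=\Lambda_\lambda(t,k)$.
\begin{enumerate}[(a)]
\item If $t^2<k-1$, then $\delta_\lambda(C)\le\Lambda+1$ and $\delta_\lambda(C^\triangle)\ge\Lambda$.
\item If $t^2>k-1$, then $\delta_\lambda(C)\le\Lambda$ and $\delta_\lambda(C^\triangle)\ge\Lambda-1$.
\item If $t^2=k-1$, then $C^\triangle$ is an orthant and $\delta_\lambda(C)\le\Lambda=\delta_\lambda(C^\triangle)$.
\end{enumerate}
Hence $\delta_\lambda(C)\le\delta_\lambda(C^\triangle)+1$, and $|W^2(\alpha,k,n)-\Lambda_0(t,k)|\le2$ for all $n\ge k$.
\end{theorem}

\subsection{Examples}

\paragraph{Normalized Atoms.}
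Suppose that $\norm{d_j}\le1$ for all $j$ and that some $z\in Z$ has support $S$ of size $s$. If a certificate satisfies $|\ip{d_j}v|\le\rho<1$ for $j\notin S$, then Theorem~\ref{thm:cert} and Theorem~\ref{thm:main}(b) give, with $t_v=\norm v/(1-\rho)$,
\[
\delta(C)\le s+\Psi(t_v,d-s)\le\delta\big(C^*(s,d,t_v)\big)+1 .
\]

\paragraph{Incoherent Dictionaries.}
Let the atoms have unit norm and mutual coherence $\mu$, and let $z$ be $s$-sparse with $(2s-1)\mu<1$. Take the vector $v=D_S(D_S^TD_S)^{-1}\sign(z_S)$ of Fuchs \cite{Fuc}. Diagonal dominance gives $\norm v^2\le s/(1-(s-1)\mu)$ and allows $\rho=s\mu/(1-(s-1)\mu)<1$. Thus $z\in Z$, the vector $v$ is a certificate, and
\[
t_v^2\le\frac{s\,(1-(s-1)\mu)}{(1-(2s-1)\mu)^2}.
\]
As $s\mu\to0$, we recover the rate of an orthonormal basis of $\R^d$, including its constant.

\begin{remark}[What remains open]\label{rem:open}
We do not know whether the additive constants in $\delta_\lambda(C)\le\delta_\lambda(C^*)+2$ and $\delta_\lambda(C)\le\delta_\lambda(C^\triangle)+1$ can be removed. Theorem~\ref{thm:simplex}(c) does this for one angle only. When $n<d$ is prescribed and $\Psi$ is comparable to $n-\bar s$, Proposition~\ref{prop:red} determines the worst case only up to a constant factor.
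\end{remark}

\appendix

\section{Proofs of Section~\ref{sec:sub}}\label{app:sub}

\subsection{A Nonlinear Heat Flow}

For a time $r\in[0,1]$, put $a_r=1-\kappa r>0$ and
\[
S_rF(x)=\frac1\kappa\log\E\exp\big(\kappa F(x+\sqrt r\,g)\big).
\]
For $\kappa=0$, such expressions are read as plain expectations. Given a convex set $K$ and $\eps\ge0$, define
\begin{equation}\label{eq:Ff}
F_r=S_r\Big(\frac{\dist^2(\cdot,K)}{2(1+\eps)}\Big),\qquad
f_r(y)=\sup_x\Big\{F_r(x)-\frac{\norm{x-y}^2}{2a_r}\Big\}.
\end{equation}
Since $\kappa<1$, the function $F$ is finite and continuous on $[0,1]\times\R^n$. For $r>0$ it is smooth and satisfies
\begin{equation}\label{eq:pde}
\partial_rF=\tfrac12\Delta F+\tfrac\kappa2\norm{\nabla F}^2 .
\end{equation}
We have $0\le F\le f$, and both functions are nonincreasing in $\eps$. For $\eps=0$,
\begin{equation}\label{eq:dict}
J_\lambda(K-x)=\frac\kappa\lambda F_1(x),\qquad U_K=\frac\kappa\lambda f_1,\qquad c_\lambda=\frac\kappa\lambda\cdot\frac1{2a_1},
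\end{equation}
where the positive number $\kappa/\lambda$ is read as $2$ if $\lambda=0$.

\begin{lemma}\label{lem:hess}
For $0<r\le1$ we have $0\preceq\nabla^2F_r\preceq(a_r+\eps)^{-1}\Id$.
\end{lemma}

\begin{proof}
For a convex function $G$ and any real $\nu$, the function
\[
x\mapsto\nu^{-1}\log\E\exp\big(\nu G(x+\sigma g)\big)
\]
is convex, provided that it is finite. For $\nu>0$ this is H\"older's inequality, and for $\nu=0$ it is clear. For $\nu<0$ it is Pr\'ekopa's theorem that marginals of log-concave functions are log-concave \cite{Pre}. Taking $G=F_0$ and $\nu=\kappa$ gives the lower bound.

For the upper bound, let $\beta=1+\eps$. The function
\[
G(z)=\frac{\norm z^2}{2\beta}-F_0(z)=\frac1\beta\sup_{p\in K}\Big(\ip zp-\frac{\norm p^2}2\Big)
\]
is convex. With $\rho=\beta/(\beta-\kappa r)$, completing the square gives
\[
\frac{\kappa\norm z^2}{2\beta}-\frac{\norm{z-x}^2}{2r}=\frac{\kappa\norm x^2}{2(\beta-\kappa r)}-\frac{\norm{z-\rho x}^2}{2\rho r}.
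\]
Up to a term independent of $x$, we therefore have
\[
\frac{\norm x^2}{2(\beta-\kappa r)}-F_r(x)=\frac1{-\kappa}\log\E\exp\big(-\kappa\,G(\rho x+\sqrt{\rho r}\,g)\big).
\]
The right-hand side is convex, and $\beta-\kappa r=a_r+\eps$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:pot} (Properties of the Potential)}

Part (a) follows from the corresponding properties of $J_\lambda$.

For (b), taking $x=0$ in the definition of $U_K$ gives $J_\lambda(K)\le c_\lambda\norm y^2+U_K(y)$ for every $y$. Let $\eps=0$ and $r=1$. By Lemma~\ref{lem:hess}, the function maximized in \eqref{eq:Ff} is concave in $x$. For $y=-a_1\nabla F_1(0)$ it has a critical point at $x=0$, so equality holds for this $y$.

To locate this point, let $X$ have density proportional to $\exp(\frac\kappa2\dist^2(x,K)-\frac12\norm x^2)$. The gradient of $\frac12\dist^2(x,K)$ is $x-\Pi_Kx$. Differentiation under the integral gives $\nabla F_1(0)=\E(X-\Pi_KX)$, and integration by parts gives $\E X=\kappa\,\E(X-\Pi_KX)$. Hence
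\[
\E\,\Pi_KX=(\kappa-1)\nabla F_1(0)=y .
\]
Thus $y$ lies in $K$ and is fixed by the orthogonal symmetries of $K$.

If $K=-K$, this forces $y=0$, which proves the first claim of (c). The other two follow from (a), since $J_\lambda(\R)=0$, $J_\lambda(\{0\})=1$ and $J_\lambda([-\tau,\tau])=\psi_\lambda(\tau)$. \qed

\subsection{Proof of Theorem~\ref{thm:sub} (Subadditivity)}

Fix $\eps>0$ until the last step.

\paragraph{Step 1: The equation for $f$.}
Let $r>0$. By Lemma~\ref{lem:hess}, the function maximized in \eqref{eq:Ff} is strongly concave in $x$. Its maximizer is the unique solution of $y=x-a_r\nabla F_r(x)$, and it depends smoothly on $(r,y)$ by the implicit function theorem. Put $M=\nabla^2F_r(x)$ and $H=\nabla^2f_r(y)$. Differentiating $\nabla f_r(y)=(x-y)/a_r=\nabla F_r(x)$ gives
\[
H=M(\Id-a_rM)^{-1}\succeq0,\qquad M=H(\Id+a_rH)^{-1}.
\]
Since $\partial_ra_r=-\kappa$, the envelope theorem and \eqref{eq:pde} yield
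\begin{equation}\label{eq:hjb}
\partial_rf_r(y)=\partial_rF_r(x)-\tfrac\kappa2\norm{\nabla F_r(x)}^2=\tfrac12\tr M=\tfrac12\tr\big[H(\Id+a_rH)^{-1}\big].
\end{equation}
At $r=0$, the choice $x=y+(y-\Pi_Ky)/\eps$ shows that
\begin{equation}\label{eq:init}
f_0(y)\ge\dist^2(y,K)/(2\eps).
\end{equation}
As a supremum of continuous functions, $f$ is lower semicontinuous on $[0,1]\times\R^n$.

\paragraph{Step 2: A supersolution.}
Let $f^1$ and $f^2$ correspond to $K_1$ and $K_2$, and define
\[
W_r(x)=\min_y\Big\{f^1_r(y)+f^2_r(y)+\frac{\norm{x-y}^2}{2a_r}\Big\}\ge0 .
\]
For $r>0$, the functions $f_r^i$ are smooth and convex, so the minimizer $y$ is unique and smooth in $(r,x)$. Let $H_i=\nabla^2f_r^i(y)\succeq0$ and $H=H_1+H_2$. As in Step 1,
\[
\nabla W=\frac{x-y}{a_r},\qquad\nabla^2W=H(\Id+a_rH)^{-1},\qquad
\partial_rW=\partial_rf^1+\partial_rf^2+\tfrac\kappa2\norm{\nabla W}^2 .
\]
Because $(\Id+a_rH)^{-1}\preceq(\Id+a_rH_i)^{-1}$ and $H_i\succeq0$, we have
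\[
\Delta W=\sum_{i=1}^2\tr\big[H_i(\Id+a_rH)^{-1}\big]\le\sum_{i=1}^2\tr\big[H_i(\Id+a_rH_i)^{-1}\big].
\]
Together with \eqref{eq:hjb}, this gives
\begin{equation}\label{eq:super}
\partial_rW\ge\tfrac12\Delta W+\tfrac\kappa2\norm{\nabla W}^2\qquad(0<r\le1).
\end{equation}
Moreover, $W$ is lower semicontinuous on $[0,1]\times\R^n$. Indeed, along a convergent sequence $(r_i,x_i)$ on which $W$ is bounded, the minimizers $y_i$ are bounded, because $f^1,f^2\ge0$. One then passes to a convergent subsequence and uses the lower semicontinuity of $f^1$ and $f^2$.

\paragraph{Step 3: Comparison.}
Let $\chi(w)=e^{\kappa w}/\kappa$, or $\chi(w)=w$ if $\kappa=0$. This function is increasing and bounded below on $[0,\infty)$. By \eqref{eq:super}, $u=\chi(W)$ satisfies $\partial_ru\ge\frac12\Delta u$.

Let $B$ be a standard Brownian motion. By It\^o's formula, $u(1-r,x+B_r)$ is a local supermartingale on $0\le r<1$. It is bounded below, hence a supermartingale. Letting $r\to1$, Fatou's lemma and lower semicontinuity give
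\[
\E\,\chi\big(W_0(x+g)\big)\le\chi\big(W_1(x)\big).
\]
Write $\bar f^{\,i}$ for the function $f_1^i$ with $\eps=0$. Since $f_1^i\le\bar f^{\,i}$, we obtain for all $x$ and $y$ that
\begin{equation}\label{eq:comp}
S_1W_0(x)\le\bar f^{\,1}(y)+\bar f^{\,2}(y)+\frac{\norm{x-y}^2}{2a_1}.
\end{equation}

\paragraph{Step 4: The limit $\eps\to0$.}
By \eqref{eq:init},
\[
W_0(x)\ge\min_y\Big\{\frac{\dist^2(y,K_1)+\dist^2(y,K_2)}{2\eps}+\frac{\norm{x-y}^2}2\Big\}.
\]
The minimum on the right is at most $\frac12\dist^2(x,K_1\cap K_2)$. Its minimizers therefore stay bounded as $\eps\to0$, and their limit points lie in $K_1\cap K_2$. It follows that
\[
\liminf_{\eps\to0}W_0(x)\ge\tfrac12\dist^2(x,K_1\cap K_2).
\]
Apply Fatou's lemma to $\chi(W_0)$ in \eqref{eq:comp} and multiply by $\kappa/\lambda$. By \eqref{eq:dict},
\[
J_\lambda\big((K_1\cap K_2)-x\big)\le U_{K_1}(y)+U_{K_2}(y)+c_\lambda\norm{x-y}^2 .
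\]
Moving the last term to the left and taking the supremum over $x$ proves the theorem. \qed

\section{Proofs of Section~\ref{sec:bounds}}\label{app:bounds}

\subsection{Proof of Theorem~\ref{thm:cert} (Certificate Bound)}

Put $\bar x=x_0/\norm z_1$. Then $\bar x\in T$ and $\ip{\bar x}v=1$. By Proposition~\ref{prop:known}(b),
\[
C^\circ=\{y:|\ip{d_j}y|\le\ip{\bar x}y\text{ for all }j\}.
\]
For $h\in T^\perp$ we have $\ip{\bar x}{\tau v+h}=\tau$ and
\[
|\ip{d_j}{\tau v+h}|\le\tau|\ip{d_j}v|+|\ip{P_{T^\perp}d_j}h| .
\]
Thus $\tau v+h\in C^\circ$ as soon as $|\ip{P_{T^\perp}d_j}h|\le\tau(1-|\ip{d_j}v|)$ for all $j$ with $d_j\notin T$. Now apply Corollary~\ref{cor:slab} with $E=T^\perp$, $y=\tau v$ and $b_j=P_{T^\perp}d_j$, and use \eqref{eq:polar}. \qed

\subsection{Proof of Theorem~\ref{thm:main} (Sharp Geometric Bound)}

\paragraph{Upper bound.}
Let $\theta\in C_L^\perp$ be an axis that realizes the circumangle of $C_R$. Then
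\[
\norm{P_{\theta^\perp}r_j^\pm}\le t\,\ip\theta{r_j^\pm}\qquad(j\notin\bar S).
\]
Let $E$ be the orthogonal complement of $C_L+\spann\{\theta,D\sign(\bar z)\}$. Its codimension is at most $\dim C_L+2$. With $b_j=\bar sP_Ed_j$, we have $P_Er_j^\pm=\pm b_j$. Since $E\subseteq\theta^\perp$, it follows that
\[
\norm{b_j}\le t\,\ip\theta{r_j^\pm}\qquad\text{for both signs}.
\]
Fix $\tau\ge0$ and put $y=-\tau t\theta$. Let $h\in E$ satisfy $|\ip{b_j}h|\le\tau\norm{b_j}$ for all $j\notin\bar S$. Then $y+h\perp C_L$, and
\[
\ip{y+h}{r_j^\pm}=-\tau t\,\ip\theta{r_j^\pm}\pm\ip{b_j}h\le0 .
\]
By Proposition~\ref{prop:known}(c), this means that $y+h\in C^\circ$. Corollary~\ref{cor:slab} yields
\[
\delta_\lambda(C)\le\dim C_L+2+c_\lambda t^2\tau^2+k\,\psi_\lambda(\tau).
\]
Taking the infimum over $\tau$ proves (a).

\paragraph{The diagonal dictionary.}
Consider, more generally, the atoms $d_i=e_i$ for $i\le s$ and $d_{s+j}=(t/\sqrt s)\,u_j$ for $j\le k$, where the $u_j$ are unit vectors orthogonal to $e_1,\dots,e_s$. The signal $x_0=e_1+\dots+e_s$ has the unique minimal representation $(1,\dots,1,0,\dots,0)$, so $\bar s=s$. With $\theta=-x_0/\sqrt s$, Proposition~\ref{prop:known} gives
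\begin{equation}\label{eq:model}
C_L=\spann\{e_1,\dots,e_s\}\cap\theta^\perp,\qquad C_R=\cone\{\theta\pm tu_j:j\le k\}.
\end{equation}
Every generator of $C_R$ makes the angle $\arctan t$ with $\theta$, and the two generators $\theta\pm tu_1$ make the angle $2\arctan t$ with each other. Hence the circumangle is $\arctan t$.

For $u_j=e_{s+j}$ we obtain $D^*$. Then $C^*$ is the descent cone at $x_0$ of the norm $f(x)=\norm{(D^*)^{-1}x}_1$, and
\[
\partial f(x_0)=\{1\}^s\times[-\sqrt s/t,\sqrt s/t]^k .
\]
Additivity over products gives
\[
\inf_{\tau\ge0}J_\lambda(\tau\,\partial f(x_0))=\inf_{\tau\ge0}\big\{s(1+c_\lambda\tau^2)+k\,\psi_\lambda(\tau\sqrt s/t)\big\}=s+\Psi_\lambda(t,k).
\]
Part (b) now follows from Theorem~\ref{thm:recipe}. \qed

\subsection{Proof of Proposition~\ref{prop:red} (Redundant Dictionaries)}

We use \eqref{eq:model} with $u_j=\gamma_j/\norm{\gamma_j}$, where $\gamma_1,\dots,\gamma_k$ are independent standard Gaussian vectors in $\R^N$. Since $\delta(C)=s-1+\delta(C_R)$, it suffices to bound the average of $\delta(C_R)$ from below.

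Let $g=(g_0,g')$ be standard Gaussian in $\R\theta\oplus\R^N$ and independent of the $\gamma_j$. We have $\norm{\Pi_{C_R}g}^2=\max_{x\in C_R}(2\ip gx-\norm x^2)$. Inserting a constant multiple of a random vector $X\in C_R$ with $\E\ip gX>0$, and optimizing the constant, gives
\begin{equation}\label{eq:test}
\E\,\delta(C_R)\ge\frac{(\E\ip gX)^2}{\E\norm X^2}.
\end{equation}

Let $\tau>0$ attain the infimum in $\Psi(t,k)$, and let $\omega(\xi)=\sign(\xi)(|\xi|-\tau)_+$. For $\xi\sim\mathcal N(0,1)$, the first-order condition reads $k\,\E|\omega(\xi)|=t^2\tau$. Since $\xi\omega=\omega^2+\tau|\omega|$, the number $q:=\E[\xi\omega(\xi)]=\Prob(|\xi|>\tau)$ satisfies $kq=\Psi$. Also, $\tau^2\le\Psi/t^2$.

Put $\hat g=g'/\norm{g'}$ and $\xi_j=\ip{\gamma_j}{\hat g}$. The $\xi_j$ are independent standard Gaussians, and they are independent of $g$. Choose
\[
X=t^{-1}\Big(\sum_j|\omega(\xi_j)|\Big)\theta+\sum_j\omega(\xi_j)u_j\in C_R .
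\]
Given $g$, the vectors $\omega(\xi_j)u_j$ are independent with common mean $\beta\hat g$, where
\[
\beta=\E\big[\xi\omega(\xi)\,(\xi^2+\chi^2_{N-1})^{-1/2}\big]
\]
and $\chi^2_{N-1}$ is independent of $\xi$. Let $\varphi$ be the standard Gaussian density. Integration by parts and the Mills ratio bound $q\ge2\tau\varphi(\tau)/(1+\tau^2)$ give
\[
\E[\xi^3\omega(\xi)]=3q+2\tau\varphi(\tau)\le(4+\tau^2)q .
\]
Jensen's inequality for the probability density $\xi\omega(\xi)/q$ now yields
\[
k\beta\ge\frac{kq}{\sqrt{N+3+\tau^2}}\ge\frac{\Psi}{\sqrt{N+3+\Psi/t^2}} .
\]
Furthermore, $\E\ip gX=k\beta\,\E\norm{g'}$, and
\[
\E\norm X^2\le t^{-2}\big(k\psi_0(\tau)+t^4\tau^2\big)+k\psi_0(\tau)+k^2\beta^2\le(1+t^{-2})\Psi+k^2\beta^2 .
\]
Using $(\E\norm{g'})^2\ge N^2/(N+1)$, we conclude that
\begin{align*}
\frac{\E\norm X^2}{(\E\ip gX)^2}
&\le\frac{N+1}{N^2}\Big(1+(1+t^{-2})\frac{N+3+\Psi/t^2}{\Psi}\Big)\\
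&\le(1+3/N)^2(1+t^{-2})^2\,\frac{N+\Psi}{N\Psi}.
\end{align*}
By \eqref{eq:test}, some realization of the $u_j$ satisfies the claim. \qed

\subsection{Proof of Corollary~\ref{cor:prob} (Failure Probability)}

The cone $C$ contains $-x_0$ but not $x_0$, so it is not a subspace. By \eqref{eq:crofton} and Markov's inequality,
\begin{equation}\label{eq:markov}
p_m(C)\le e^{-\lambda m}\,\E e^{\lambda V_C}\qquad(\lambda\ge0).
\end{equation}
Theorem~\ref{thm:main}(a) now gives the first claim.

For the second claim we may assume $m\le d$, since otherwise $p_m(C)=0$. Put $\ell=m-2$ and $v_j=v_j(C^*)$. The polyhedral cone $C^*$ has faces of exactly the dimensions $\bar s-1,\dots,d$, so $v_j>0$ precisely in this range. The sequence $(v_j)$ is log-concave by \cite{FW}. Let $j_0$ be a mode.

If $\ell\le j_0$, then $(d+1)\,\Prob(V_{C^*}\ge\ell)\ge1\ge p_m(C)$.

If $\ell>j_0$, choose $\lambda\ge0$ with $e^\lambda=v_{\ell-1}/v_\ell$. By log-concavity, $v_je^{\lambda j}$ is maximal at $j=\ell$. Then \eqref{eq:markov} and Theorem~\ref{thm:main}(b) give
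\[
p_m(C)\le e^{-\lambda\ell}\,\E e^{\lambda V_{C^*}}\le(d+1)\,v_\ell .
\]
In both cases $p_m(C)\le(d+1)\,\Prob(V_{C^*}\ge\ell)$. By \eqref{eq:crofton}, the last probability is at most $p_{m-3}(C^*)$. \qed

\subsection{Proof of Theorem~\ref{thm:simplex} (Polyhedral Cones)}

For a matrix $X$ with $k$ nonzero columns and $h\ge0$, let $u(G,h)$ be the potential at $0$ of the set $K=\{y:X^Ty\le h\one\}$, where $G=X^TX$. This depends only on $G$ and $h$. Indeed, by Lemma~\ref{lem:pot}(a), appending zero rows to $X$ or multiplying it from the left by an orthogonal matrix does not change the potential.

Theorem~\ref{thm:sub} and the product rule give
\begin{equation}\label{eq:diagbound}
u(G,h)\le\sum_{j=1}^k\phi_\lambda\big(h/\sqrt{G_{jj}}\big),\qquad\text{with equality if $G$ is diagonal}.
\end{equation}
We also claim that, for every $w\in\R^k$,
\begin{equation}\label{eq:inter}
u(G,h)\le u(G+ww^T,h)\le u(G,h)+1 .
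\end{equation}
To see this, let $K'=\{(y,y_0):X^Ty+y_0w\le h\one\}$, whose potential at $0$ is $u(G+ww^T,h)$. Its intersection with the hyperplane $\{y_0=0\}$ is $K\times\{0\}$, whose potential at $0$ is $u(G,h)+1$. Monotonicity gives the right inequality in \eqref{eq:inter}, and Theorem~\ref{thm:sub} gives the left one.

Now scale the generators of $C$ to the form $\theta+tu_j$, with $u_j\perp\theta$ and $\norm{u_j}\le1$. Their Gram matrix is $G=\one\one^T+t^2R$, where $R=(\ip{u_i}{u_j})_{i,j}$. By translation, $U_{C^\circ}(-h\theta)=u(G,h)$. Lemma~\ref{lem:pot}(b) therefore yields
\begin{equation}\label{eq:axis}
\delta_\lambda(C)\le\inf_{h\ge0}\{c_\lambda h^2+u(G,h)\}.
\end{equation}
For $C^\triangle$ this is an equality. The minimizer in Lemma~\ref{lem:pot}(b) lies in the polar cone and is fixed by all permutations of the generators, so it has the form $-h\theta$ with $h\ge0$.

As in \cite{Mul1}, we compare with a rank-one modification that makes the regular configuration orthogonal. Set
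\[
G'=\frac{t^2}{k-1}\one\one^T+t^2R,\qquad\sigma^2=\frac{k}{k-1}t^2 .
\]
Then $G'_{jj}\le\sigma^2$, and $G'=\sigma^2\Id$ for $C^\triangle$. Since $\phi_\lambda$ is nonincreasing, \eqref{eq:diagbound} shows that
\[
\inf_{h\ge0}\{c_\lambda h^2+u(G',h)\}\le\Lambda,
\]
with equality for $C^\triangle$. Finally, $G-G'=\big(1-\frac{t^2}{k-1}\big)\one\one^T$. By \eqref{eq:inter}, the difference $u(G,h)-u(G',h)$ lies in $[0,1]$ in case (a) and in $[-1,0]$ in case (b). It vanishes in case (c). Inserting this into \eqref{eq:axis} proves all three parts. The estimate for $W$ follows from $\delta-1\le w_\wedge^2\le\delta$. \qed

\end{document}
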